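\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\CalG}{\mathcal{G}}
\newcommand{\CalH}{\mathcal{H}}
\newcommand{\CalL}{\mathcal{L}}
\newcommand{\YBn}{\overline{Y}_{B_n}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Sinh}{\mathrm{Sinh}}
\newcommand{\Cosh}{\mathrm{Cosh}}
\newcommand{\Sech}{\mathrm{Sech}}
\newcommand{\Arcsinh}{\mathrm{Arcsinh}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\newcommand{\orient}{\mathrm{or}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[The real De~Concini--Procesi model of type $B$]
{The character of the real De~Concini--Procesi model of type $B$,
without poset homology}
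\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the formula of Henderson and Rains
for the characters of a Coxeter group of type $B$ on the rational cohomology
of its real De~Concini--Procesi model. By forgetting a coordinate, we show
that a model of rank $n$ has no rational cohomology above degree $n/2$.
The Leray spectral sequence of the map to projective space then gives a
decomposition of the cohomology and a recursion for the summands. The formula
is the solution of this recursion. Rains's formula in type $A$ is proved at
the same time.
\end{abstract}
\maketitle

\section*{Introduction}
In \cite{hr}, Henderson and Rains determined the characters of the
hyperoctahedral group $W(B_n)$ on $H^i(\YBn(\R);\Q)$, where $\YBn$ is the
De~Concini--Procesi model \cite{wonderful} of the reflection arrangement.
In the notation recalled in Section 4, their main result
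\cite[Theorem 3.2]{hr} says that the generating function of these characters is
\[
(\Sech_B^\sim\circ\Arcsinh^\sim\circ t^{1/2}p_1)\,
(\Exp_B\circ t^{-1/2}\Arcsinh^\sim\circ t^{1/2}p_1).
\]
The corresponding formula in type $A$, where the model is a moduli space of
stable rational curves, had been found by Rains \cite{rainstypea}, building on
\cite{ehkr}.

The proof in \cite{hr} passes through the poset of parabolic subgroups whose
components have even rank. It needs three substantial results: Rains's theorem
\cite{rainshomology} relating the homology of a real model to poset homology,
the Cohen--Macaulay property of the poset, and the calculation of its homology
representations in \cite{chr} and \cite{hendersondowling}. More recently,
Khoroshkin and Willwacher \cite{kw} have treated type $A$ by Koszul duality of
operads, and Liu and Peng \cite{liupeng} have recovered Rains's theorem from a
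motivic refinement. We know of no earlier proof of the type-$B$ formula that
avoids poset homology, and the purpose of this note is to give one. It uses
none of the three results, and it does not need the smoothness of the models or
their nested-set stratification. The tools are the Leray spectral sequence,
proper base change, the K\"unneth formula, and the formula for an induced
character. The argument is confined to types $A$ and $B$ and to rational
coefficients, which is all that the formula requires.

In Section 1 we describe the models by incidence conditions. This description
is known (see \cite[Section 2]{rainshomology}), and we include a proof.

In Theorem \ref{vanishingthm} we show that the cohomology in rank $n$ vanishes
above degree $n/2$, by factoring the map that forgets a coordinate into maps
whose fibres are points and circles. Such factorizations go back to Keel
\cite{keel}, and a version for real curves with conjugate marked points is
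given in \cite{chenzinger}. The product decomposition in Lemma \ref{steplemma}
is a case of those in \cite{wonderful} and \cite[Section 2]{rainshomology}.
Our observation is that the bound passes through every step, provided that one
sign local system is carried along in the induction. (Twisted coefficients are
also considered, by other methods, in \cite{rainshomology} and \cite{liupeng}.)

In Theorem \ref{flatthm} we deduce a decomposition of the cohomology indexed by
flats, and a relation among the summands. Both are read off from the cohomology
of real projective spaces. The decomposition is analogous to Brieskorn's
\cite{brieskorn} for complex hyperplane complements, and a grading by flats was
constructed in \cite[Section 2]{rainshomology} from commuting idempotents. The
relation takes the place of Sundaram's identity for Whitney homology
\cite{sundaram}.

In Section 4 we write these two statements as generating functions, using the
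plethysm of \cite{hendersonwreath}, and obtain the formula as
Theorem \ref{mainthm}.

\section{Real models of types $A$ and $B$}
Let $n\geq 1$. The arrangement of type $A_n$ consists of the hyperplanes
$v_i=v_j$ in $V=\R^{n+1}/\R(1,\dots,1)$, and its group is $W=S_{n+1}$. The
arrangement of type $B_n$ consists of the hyperplanes $v_i=0$ and $v_i=\pm v_j$
in $V=\R^n$, and its group is $W=W(B_n)=\{\pm1\}\wr S_n$. We treat the two
types together, and write $M$ for the complement of the hyperplanes. A
\emph{flat} $F$ is an intersection of hyperplanes, possibly $V$ itself, and
$\rk F=\dim V/F$.

The fixed spaces of the irreducible parabolic subgroups are the
\emph{irreducible} flats
\[
\{\pm v_{i_1}=\dots=\pm v_{i_r}\}\ \ (r\geq 2),\qquad
\{v_{i_1}=\dots=v_{i_r}=0\}\ \ (r\geq 1),
\]
where in type $A$ only the first kind occurs and there are no minus signs. We
call $\{i_1,\dots,i_r\}$ the \emph{support} of such a flat. Let $\CalG$ be the
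set of irreducible flats; it contains $0$. The following facts are immediate
from the equations.
\begin{enumerate}
\item[(a)] A flat $F$ is the intersection of its \emph{components}, the minimal
members of $\CalG$ containing it. These have disjoint supports, and each member
of $\CalG$ containing $F$ contains exactly one of them.
\item[(b)] If $X,X'\in\CalG$ and $X\cap X'\notin\CalG$, then the components of
$X\cap X'$ are $X$ and $X'$; in particular their supports are disjoint. If
$X_1,\dots,X_r\in\CalG$ have disjoint supports, then $V\to\bigoplus_a V/X_a$ is
surjective.
\item[(c)] Let $N\in\CalG$. The hyperplanes containing $N$ give an arrangement
of type $A$ or $B$ in $V/N$. If $N\neq0$, the other hyperplanes cut out an
arrangement of type $A$ or $B$ in $N$, obtained by merging or deleting the
coordinates in the support of $N$. Its irreducible flats are the subspaces
$X\cap N$ with $X\in\CalG$ and $X\not\supseteq N$.
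\end{enumerate}

We regard a point of $\Pp(V/X)$ as a subspace $L_X\subseteq V$ containing $X$
as a hyperplane. For $\CalH\subseteq\CalG$, define the compact space of
\emph{monotone families}
\[
Z(\CalH)=\Bigl\{L\in\prod_{X\in\CalH}\Pp(V/X)\ \Bigm|\
L_X\subseteq L_{X'}\text{ whenever }X\subseteq X'\Bigr\}.
\]
Each $v\in M$ gives a monotone family $L_X=X+\R v$. Call $\CalH$
\emph{admissible} if $X,X'\in\CalH$ and $X\cap X'\in\CalG$ imply
$X\cap X'\in\CalH$.

\begin{lemma}\label{denselemma}
If $\CalH$ is admissible, the image of $M$ is dense in $Z(\CalH)$.
\end{lemma}
\begin{proof}
Given $L\in Z(\CalH)$, we choose vectors $u_0,u_1,\dots$ in turn. At stage $j$,
let $X_1,\dots,X_r$ be the minimal members of $\CalH$ containing
$u_0,\dots,u_{j-1}$. If there are none, take any $u_j\in M$ and stop. Otherwise
their pairwise intersections are not in $\CalG$, by admissibility, so by (b) we
can choose $u_j$ with $L_{X_a}=X_a+\R u_j$ for all $a$. The process stops,
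because $u_j\notin X_a$.

Let $X\in\CalH$, and let $u_j$ be the first vector not in $X$. Then $X$
contains one of the $X_a$ of stage $j$, so $u_j\in L_{X_a}\subseteq L_X$ and
$L_X=X+\R u_j$. Hence the image of $\sum_j s^ju_j$, which lies in $M$ for small
$s\neq0$, tends to $L$ as $s\to0$.
\end{proof}

The model $\overline{Y}_W$ is by definition the closure of the image of $M$ in
$\prod_{X\in\CalG}\Pp(V/X)$. Since monotonicity is an algebraic condition,
Lemma \ref{denselemma} shows that $\overline{Y}_W(\R)=Z(\CalG)$, whether the
closure is taken in the Zariski or the usual topology. We denote this space by
$Y$.

For a flat $F$, put $Y_F=Z(\{X\in\CalG\mid X\supseteq F\})$. If $F$ is
irreducible, this is the model of the arrangement in $V/F$. In general, by (a),
it is the product of the $Y_X$ over the components $X$ of $F$. For
$0\neq N\in\CalG$, let $Y^N$ be the model of the arrangement in $N$.

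Cohomology has coefficients in $\Q$ unless a local system is shown. For
$X\in\CalH$, let $\CalL_X$ be the rank-one $\Q$-local system on $Z(\CalH)$
given by the orientations of the line $L_X/X$. We write $\CalL$ for $\CalL_0$,
on $Y$ or on any of the smaller models.

\section{Vanishing above half the rank}
Suppose $n\geq2$, and let $e\in V$ be the last coordinate vector. The line
$\R e$ is an irreducible flat. Call a member of $\CalG$ \emph{old} if it
contains $e$, and \emph{new} otherwise; the new flats are those whose support
includes the last index. List the new flats of rank $\geq2$ as
$N_1=0,N_2,\dots,N_m$, in order of weakly increasing dimension. Let $\CalH_k$
consist of $N_1,\dots,N_k$ and all the old flats. This set is admissible,
because an irreducible flat strictly contained in some $N_j$ is new and comes
earlier in the list. With $Z_k=Z(\CalH_k)$, we have forgetful maps
\[
Y=Z_m\to Z_{m-1}\to\dots\to Z_1\to Z_0=Y_{\R e}.
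\]
(Omitting the new hyperplanes $X$ does no harm, since $L_X=V$ for them.) These
maps are surjective, by Lemma \ref{denselemma} and compactness. The last one is
the circle bundle with fibres $\Pp(L_{\R e})$, and the others are described as
follows.

\begin{lemma}\label{steplemma}
Let $k\geq2$, let $N=N_k$, and let $N'=N+\R e$, which is an old irreducible
flat. Define
\[
C=\{L\in Z_{k-1}\mid L_X\subseteq N\text{ for all }X\in\CalG
\text{ with }X\subsetneq N\}.
\]
\begin{enumerate}
\item The map $Z_k\to Z_{k-1}$ is bijective over the complement of $C$. Over
$C$ it is the circle bundle with fibres $\Pp(L_{N'}/N)$.
\item There is a homeomorphism $C\cong Y_{N'}\times Y^N$, under which
$\CalL_{N'}$ and $\CalL_0$ are the pull-backs of $\CalL$ from the first and
second factors respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
The members of $\CalH_{k-1}$ containing $N$ are old, so they are exactly the
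irreducible flats containing $N'$. If $L_X\not\subseteq N$ for some
$X\subsetneq N$, then $L_N$ is forced to be $N+L_X$. If $L\in C$, the only
condition on $L_N$ is $L_N\subseteq L_{N'}$. This proves (1).

For (2), note that each irreducible flat of the arrangement in $N$ has the form
$X\cap N$ with $X\in\CalH_{k-1}$. Indeed, a new $X$ in (c) can be replaced by
$X\cap N$, which is irreducible by (b). Given $(L',L'')\in Y_{N'}\times Y^N$,
put
\[
L_X=\begin{cases}
L'_X&\text{if }X\supseteq N,\\
X+L''_{X\cap N}&\text{otherwise,}
\end{cases}
\qquad(X\in\CalH_{k-1}).
\]
This family is monotone: in the only mixed case, where $X\subseteq X'$ and $N$
lies in $X'$ but not in $X$, we have $L_X\subseteq X+N\subseteq X'$. So we have
a continuous map to $C$. It is injective, because $L''_{X\cap N}=L_X\cap N$.

For surjectivity, take $L\in C$ and $X\in\CalH_{k-1}$ with $X\not\supseteq N$.
We claim that $L_X\cap N$ contains $X\cap N$ as a hyperplane, and that it lies
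in $L_{X'}$ for every $X'\in\CalH_{k-1}$ containing $X\cap N$ but not $N$. If
$X\cap N\in\CalG$, then $L_{X\cap N}\subseteq L_X\cap N$, with equality by
dimension, and both claims follow. If $X\cap N\notin\CalG$, then $X+N=V$ and
$X'\supseteq X$ by (a) and (b), and again both claims follow. Thus
$L''_{X\cap N}=L_X\cap N$ is a well-defined monotone family. Together with the
restriction $L'$ of $L$, it maps to $L$.

The spaces are compact Hausdorff, so the map is a homeomorphism. The statement
on local systems holds because $L_{N'}=L'_{N'}$ and $L_0=L''_0$.
\end{proof}

\begin{theorem}\label{vanishingthm}
For $\delta\in\{0,1\}$, we have $H^i(Y;\CalL^{\otimes\delta})=0$ whenever
$2i+\delta>n$.
\end{theorem}
\begin{proof}
We use induction on $n$, for both types at once. If $n=1$, then $Y$ is a point.
For $n\geq2$ we prove the same vanishing for $Z_1,\dots,Z_m$ in turn.

For a real plane bundle $P$, the groups $H^1$ of the fibres of $\Pp(P)$ form
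the orientation local system of $P$. The plane bundle $L_{N'}/N$ is an
extension of $L_{N'}/N'$ by the constant line $N'/N$, so in this case the local
system is $\CalL_{N'}$. This applies also to $N=0$, $N'=\R e$.

On each fibre of $Z_1\to Z_0$, the system $\CalL$ has monodromy $-1$ and hence
no cohomology. So $H^\bullet(Z_1;\CalL)=0$. With constant coefficients, the
Leray spectral sequence gives an exact sequence
\[
H^i(Y_{\R e})\to H^i(Z_1)\to H^{i-1}(Y_{\R e};\CalL),
\]
whose outer terms vanish for $2i>n$ because $\rk\R e=n-1$.

For $k\geq2$, the system $\CalL$ on $Z_k$ is pulled back from $Z_{k-1}$. By
Lemma \ref{steplemma} and proper base change, the Leray spectral sequence gives
an exact sequence
\[
H^i(Z_{k-1};\CalL^{\otimes\delta})\to H^i(Z_k;\CalL^{\otimes\delta})\to
H^{i-1}(Y_{N'}\times Y^N;\CalL\boxtimes\CalL^{\otimes\delta}).
\]
The models $Y_{N'}$ and $Y^N$ have ranks adding up to $n-1$. By induction and
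the K\"unneth formula, the last term can be nonzero only if
$2(i-1)+1+\delta\leq n-1$, that is, $2i+\delta\leq n$.
\end{proof}

For example, in type $B_3$ the space $Z_0$ is a circle, $Z_1$ is a Klein
bottle, and each of the six remaining steps blows up a point. From now on we
need only the case $\delta=0$.

\section{Decomposition of the cohomology by flats}
For a flat $F$, define $T_F=H^{(\rk F)/2}(Y_F)$, taken to be zero if $\rk F$ is
odd. Theorem \ref{vanishingthm} and the K\"unneth formula show that
\begin{equation}\label{kunnetheqn}
H^i(Y_F)=0\text{ for }2i>\rk F,\qquad T_F=\bigotimes_X T_X,
\end{equation}
where the graded tensor product is over the components $X$ of $F$. Let
$\orient(F)$ be the one-dimensional $\Q$-vector space on which $GL(F)$ acts by
the sign of the determinant, with $\orient(0)=\Q$. Recall that the reduced
cohomology of $\Pp(F)$, for $F\neq0$, vanishes if $\dim F$ is odd, and is
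$\orient(F)$ in degree $\dim F-1$ if $\dim F$ is even.

\begin{theorem}\label{flatthm}
\leavevmode
\begin{enumerate}
\item Pull-back along the forgetful maps $Y\to Y_F$ gives $W$-equivariant
isomorphisms
\[ \bigoplus_{\rk F=2i}T_F\ \cong\ H^i(Y). \]
\item If $n$ is even, then in the representation ring of $W$ we have
\[ \sum_{i}(-1)^i\Bigl[\bigoplus_{\rk F=2i}T_F\otimes\orient(F)\Bigr]=0. \]
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on $n$. Let $\pi:Y\to\Pp(V)$ be the map $L\mapsto L_0$. On the
fibre over $[v]$, we must have $L_X=X+\R v$ whenever $v\notin X$, and these
values impose no condition on the $L_X$ with $v\in X$. So the fibre is
$Y_{F(v)}$, where $F(v)$ is the smallest flat containing $v$. This is a product
of models of rank less than $n$ (a point if $v\in M$). By induction and
\eqref{kunnetheqn}, pull-back gives an isomorphism
\begin{equation}\label{stalkeqn}
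\bigoplus_{\rk F=2b,\ v\in F}T_F\ \cong\ H^b(\pi^{-1}[v]).
\end{equation}
Now suppose that $\rk F=2b$ and $v\notin F$. On the fibre, the map to $Y_F$
depends only on those $L_X$ for which $X$ contains both $F$ and $v$. It
therefore factors through $Y_{F'}$, where $F'$ is the smallest flat containing
$F$ and $v$. Since $\rk F'<2b$, we have $H^b(Y_{F'})=0$, so $T_F$ restricts to
zero on this fibre.

Thus the elements of $T_F$ give global sections of $R^b\pi_*\Q$ supported on
$\Pp(F)$. They define an equivariant map of sheaves
\[
\bigoplus_{\rk F=2b,\ F\neq0}T_F\otimes\Q_{\Pp(F)}\to R^b\pi_*\Q,
\]
which is an isomorphism on stalks by \eqref{stalkeqn} and proper base change.
The Leray spectral sequence of $\pi$ therefore has
\[
E_2^{a,b}=\bigoplus_{\rk F=2b,\ F\neq0}T_F\otimes H^a(\Pp(F)).
\]
A term with $a>0$ can be nonzero only if $n$ is even, $b<n/2$ and $a=n-2b-1$.
Its total degree is then $n-b-1\geq n/2$.

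It follows that for $2i<n$ the edge map $H^i(Y)\to E_2^{0,i}$ is injective. Its
composite with the map in (1) is the identity of $\bigoplus_{\rk F=2i}T_F$, so
(1) holds in these degrees. For $2i=n$ it is the definition of $T_0$, and for
$2i>n$ it is Theorem \ref{vanishingthm}.

Finally, let $n$ be even. Taking Euler characteristics in the spectral sequence
gives
\[
\sum_i(-1)^i[H^i(Y)]=\sum_{b<n/2}(-1)^b
\Bigl(\Bigl[\bigoplus_{\rk F=2b}T_F\Bigr]
-\Bigl[\bigoplus_{\rk F=2b}T_F\otimes\orient(F)\Bigr]\Bigr).
\]
By (1), the terms without $\orient(F)$ on the right cancel everything on the
left except $(-1)^{n/2}[T_0]$. What remains is (2).
\end{proof}

\section{The characters of $S_n$ and $W(B_n)$}
We use the notation of \cite[Section 3]{hr}; see also
\cite[Chapter I]{macdonald}. We work with formal power series in variables
$p_i$ (type $A$) or $x_i,y_i$ (type $B$), each of degree $i\geq1$, with
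coefficients in $\Q[t^{\pm1/2}]$. The \emph{cycle monomial} of $w\in S_n$ has a
factor $p_i$ for each cycle of length $i$. That of $w\in W(B_n)$ has a factor
$x_i$ or $y_i$ for each cycle of length $i$, according as the product of the
signs along the cycle is $1$ or $-1$. The characteristic $\ch(U)$ of a
representation $U$ is the average over the group of $\tr(w,U)$ times the cycle
monomial of $w$. Tensoring with the sign character corresponds to the ring
involution
\[
p_i^\sim=(-1)^{i-1}p_i,\qquad x_i^\sim=(-1)^{i-1}x_i,\qquad
y_i^\sim=(-1)^iy_i.
\]

If $g$ is a series in the $p_j$ with no constant term, the plethysm $f\circ g$
is obtained from $f$ by substituting $p_i\circ g$, $x_i\circ g$, $y_i\circ g$
for $p_i$, $x_i$, $y_i$. Here each of the three is obtained from $g$ by
replacing $t^{1/2}$ with $t^{i/2}$, and $p_j$ with
\[
p_i\circ p_j=p_{ij},\qquad x_i\circ p_j=x_{ij},\qquad
y_i\circ p_j=\begin{cases}x_{ij}&(j\text{ even}),\\
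y_{ij}&(j\text{ odd})\end{cases}
\]
respectively. Let $\Exp$ and $\Exp_B$ be the sums of the characteristics of the
trivial representations of $S_n$ and of $W(B_n)$, over all $n\geq0$. Let
$\Sinh$ be the odd part of $\Exp$, and $\Arcsinh$ its plethystic inverse. Let
$\Cosh_B$ be the even part of $\Exp_B$, and $\Sech_B=1/\Cosh_B$. For $g$ with
only odd-degree terms we have $(f\circ g)^\sim=f^\sim\circ g^\sim$, so
$\Arcsinh^\sim$ is the plethystic inverse of $\Sinh^\sim$.

We take the models of types $A_0$ and $B_0$ to be points, and the term of each
generating function belonging to $S_0$ or $W(B_0)$ to be $1$. Write $T(A_{2k})$
and $T(B_{2k})$ for $H^k$ of the models of these types, and put
\[
\tau_A=\sum_{k\geq0}(-t)^k\ch_{S_{2k+1}}T(A_{2k}),\qquad
\tau_B=\sum_{k\geq0}(-t)^k\ch_{W(B_{2k})}T(B_{2k}).
\]
The next lemma is an instance of the usual meaning of plethysm, developed for
wreath products in \cite{hendersonwreath}. We give the calculation in order to
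check the signs.

\begin{lemma}\label{plethysmlemma}
In type $B$, the series
\[
\sum_{n\geq0}\sum_{i\geq0}(-t)^i
\ch_{W(B_n)}\Bigl(\bigoplus_{\rk F=2i}T_F\otimes\orient(F)^{\otimes\delta}\Bigr)
\]
equals $\tau_B\cdot(\Exp_B\circ\tau_A)$ if $\delta=0$, and
$\tau_B\cdot(\Exp_B^\sim\circ\tau_A)$ if $\delta=1$. The corresponding series
for the groups $S_n$ are $\Exp\circ\tau_A$ and $\Exp^\sim\circ\tau_A$.
\end{lemma}
\begin{proof}
A flat $F$ of type $B$ is given by a set $I$ of vanishing coordinates and a
division of the others into $r=\dim F$ blocks, on each of which the coordinates
agree up to prescribed signs. If $r_m$ blocks have size $m$, the stabilizer of
$F$ is
\[ W(B_{|I|})\times\prod_m(\{\pm1\}\times S_m)\wr S_{r_m}. \]
By \eqref{kunnetheqn}, $T_F$ vanishes unless $|I|$ is even and all blocks have
odd size, and it is then
$T(B_{|I|})\otimes\bigotimes_m T(A_{m-1})^{\otimes r_m}$.

The characteristic of an induced representation is the average, over the
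subgroup, of the trace times the cycle monomial. The groups $W(B_{|I|})$ thus
contribute the factor $\tau_B$. We sort the elements of the remaining factor by
the signed permutation $w\in W(B_r)$ which they induce on $F\cong\R^r$. Since
there are $r!/\prod_m r_m!$ ways to assign the sizes to $r$ numbered blocks,
their contribution is
\[
\sum_{r\geq0}\frac{1}{2^rr!}\sum_{w\in W(B_r)}\det(w)^\delta
\prod_{\text{cycles $c$ of $w$}}\theta_c.
\]
Here $\theta_c$ is the average contribution of the blocks permuted by $c$,
summed over their common size $2k+1$.

Suppose that $c$ has length $\ell$ and sign $\eta$. The $\ell$th power of the
group element acts on one of these blocks as $\eta\sigma$, with $\sigma$
uniformly distributed in $S_{2k+1}$. A cycle of $\sigma$ of length $j$ gives a
cycle of length $\ell j$ and sign $\eta^j$. Scalars act trivially on the
models, so the trace on $T(A_{2k})^{\otimes\ell}$ is
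$(-1)^{k(\ell-1)}\tr(\sigma,T(A_{2k}))$, where the sign comes from cyclically
permuting $\ell$ classes of degree $k$. Multiplying by the weight
$(-t)^{k\ell}$ gives $(-t^\ell)^k\tr(\sigma,T(A_{2k}))$. Hence $\theta_c$ is
$x_\ell\circ\tau_A$ if $\eta=1$, and $y_\ell\circ\tau_A$ if $\eta=-1$, as
required.

In type $A$ we omit $I$ and the signs of the coordinates, and note that $S_r$
acts on $F\cong\R^r/\R(1,\dots,1)$ with determinant equal to the sign character.
\end{proof}

We can now prove the formulae of Rains \cite[Theorem 3.5]{rainstypea} and of
Henderson and Rains \cite[Theorem 3.2]{hr}.

\begin{theorem}\label{mainthm}
In type $A$,
\begin{multline*}
1+p_1+\sum_{n\geq2}\sum_{i\geq0}
\ch_{S_n}(H^i(\overline{Y}_{A_{n-1}}(\R);\Q))\,(-t)^i\\
=\Exp\circ t^{-1/2}\Arcsinh^\sim\circ t^{1/2}p_1.
\end{multline*}
In type $B$,
\begin{multline*}
1+\frac{x_1+y_1}{2}+\sum_{n\geq2}\sum_{i\geq0}
\ch_{W(B_n)}(H^i(\YBn(\R);\Q))\,(-t)^i\\
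=(\Sech_B^\sim\circ\Arcsinh^\sim\circ t^{1/2}p_1)\,
(\Exp_B\circ t^{-1/2}\Arcsinh^\sim\circ t^{1/2}p_1).
\end{multline*}
\end{theorem}
\begin{proof}
By Theorem \ref{flatthm}(1) and Lemma \ref{plethysmlemma}, the left-hand sides
are $\Exp\circ\tau_A$ and $\tau_B\cdot(\Exp_B\circ\tau_A)$. It remains to find
$\tau_A$ and $\tau_B$. Let $\bar\tau_A$ and $\bar\tau_B$ be their values at
$t=1$.

Theorem \ref{flatthm}(2) says that, at $t=1$, the series of Lemma
\ref{plethysmlemma} with $\delta=1$ have no terms coming from arrangements of
positive even rank. Even rank corresponds to odd degree in type $A$, and to
even degree in type $B$. Since $\bar\tau_A$ is odd and $\bar\tau_B$ is even,
we obtain
\[
\Sinh^\sim\circ\bar\tau_A=p_1,\qquad
\bar\tau_B\cdot(\Cosh_B^\sim\circ\bar\tau_A)=1.
\]
Therefore $\bar\tau_A=\Arcsinh^\sim$ and
$\bar\tau_B=\Sech_B^\sim\circ\Arcsinh^\sim$. In $\tau_A$ and $\tau_B$ the power
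of $t$ is determined by the degree, so
$\tau_A=t^{-1/2}\bar\tau_A\circ t^{1/2}p_1$ and
$\tau_B=\bar\tau_B\circ t^{1/2}p_1$. Substituting these gives the result.
\end{proof}

\begin{example}
The spaces $T(A_2)$ and $T(B_2)$ are one-dimensional. The arrangements $A_4$
and $B_4$ have $10$ and $22$ irreducible flats of rank $2$, so Theorem
\ref{flatthm}(2) gives $\dim T(A_4)=9$ and $\dim T(B_4)=21$. In type $B_5$, the
flats of rank $4$ with $T_F\neq0$ are $5$ of type $B_4$, $16$ of type $A_4$,
and $40$ of type $B_2\times A_2$. By Theorem \ref{flatthm}(1), the second Betti
number is $5\cdot21+16\cdot9+40=289$, in agreement with \cite[Section 2]{hr}.
\end{example}

\end{document}
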